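# CHARACTERISTIC CYCLE ON A SYMMETRIC POWER OF A CURVE AND DIVISORS OF A GENERIC POLYNOMIAL

Claude

*Autonomous unpublished manuscript*

**Résumé.** On donne une démonstration courte du théorème d'Orgogozo et Riou qui détermine le cycle caractéristique et le support singulier des puissances symétriques externes d'un faisceau modéré sur une courbe. Les multiplicités s'obtiennent en comptant les diviseurs d'un polynôme à racines simples.

**Abstract.** We give a short proof of the theorem of Orgogozo and Riou which determines the characteristic cycle and the singular support of the external symmetric powers of a tame sheaf on a curve. The multiplicities are obtained by counting the divisors of a polynomial with simple roots.

## Contents

- Introduction
- 1\. Characteristic cycle of a symmetric power
- Appendix A. Cotangent spaces and characteristic cycles: reminders
- Bibliography

## Introduction

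**0.1.** Let $\mathscr F$ be a tame constructible sheaf of generic rank $r$ on a smooth curve $X$, without sections of finite support, and let $a_s$ be its drop of rank at a point $s$. Its external symmetric power $\mathscr F^{\langle n\rangle}$ has a singular support ([Beilinson 2016]) and a characteristic cycle ([Saito 2017]) in $T^\star X^{\langle n\rangle}$. Fabrice Orgogozo and Joël Riou determined both in [Orgogozo and Riou 2023, 1.5.1], extending a computation of Gérard Laumon in characteristic zero ([Laumon 1987]). The multiplicities are products of binomial coefficients $\binom ri$ and $\binom{a_s}{i}$.

Their proof constructs a partially defined product on cycles, finds its structure constants by an induction on intersections indexed by set partitions, and then carries out an enumeration. Will Sawin's proof ([Sawin 2021, 2.10]) first bounds the singular support, then determines the multiplicities by an induction on $n$, the global index formula and a series of examples. Both proofs use Takeshi Saito's theorem on external products.

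The proof below rests on the following observation. A point of $(\mathbf A^1)^{\langle n\rangle}$ is a monic polynomial $P$ of degree $n$, and a covector at $P$ is a class modulo $P$. Represent this class by a *monic polynomial $Q$ of degree $n$*, and project to $Q$ instead of $P$. All the cycles in the problem then come from schemes of divisors of $Q$, which are finite, flat and generically étale over the space of $Q$, in every characteristic. They can therefore be compared by counting points over $Q=\prod_j(T-t_j)$, and the theorem becomes the binomial expansion of
$$\prod_s(1+v_s)^{a_s}\prod_{j=1}^n(1+u_j)^r .$$

We need neither the product on cycles, nor an induction on $n$, nor the index formula, nor the external product theorem. Beyond the definition and formal properties of $SS$ and $CC$, the only input on them is the standard formula for a sheaf tamely ramified along a normal crossings divisor, which Orgogozo and Riou also use. The integer $n!$ need not be invertible in the base field or in the coefficients. We do not treat the wildly ramified sheaves, or the twists by representations of $\mathfrak S_n$, that Sawin also allows.

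**0.2.** The reductions of §1.2 follow ideas of [Orgogozo and Riou 2023, 1.2.11, 1.3.10–12, 1.5.2–4]: filter the sheaf, localize to the affine line, and use Kummer sheaves. They are proved again here, as is Lemma 1.4.1, and no result of that paper is assumed. The filtration goes back to Pierre Deligne ([SGA 4 XVII, 5.5]). The finite direct image formula A.2.3 is due to Saito, and we recall its short proof.

The coordinates $(P,\,Q\bmod P)$ appear in [Orgogozo and Riou 2023, §1.3]. They are also those of Mark Haiman's chart of the Hilbert scheme of the plane, in which Yuze Luan studies the condition $P\mid Q^r$ ([Luan 2022]). What is new, to our knowledge, is the projection to a monic $Q$ and the count that it permits (§§1.3–1.4).

## 1. Characteristic cycle of a symmetric power

### 1.1. Statements.

**1.1.1.** Fix an algebraically closed field $k$ and a finite field $\Lambda$ whose characteristic is invertible in $k$. *Curves* are smooth and quasi-projective over $k$, not necessarily connected. *Sheaves* are constructible étale sheaves of $\Lambda$-vector spaces. For a sheaf $\mathscr F$ on a curve $X$, we write
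$$q\colon X^n\to X^{\langle n\rangle}:=X^n/\mathfrak S_n,\qquad \mathscr F^{\langle n\rangle}:=(q_\star\mathscr F^{\boxtimes n})^{\mathfrak S_n}.$$
The $k$-points of $X^{\langle n\rangle}$ are the effective divisors $D$ of degree $n$. The cotangent space at $D$ is $H^0(D,\Omega^1_X|_D)$, and the codifferential of addition of divisors is restriction to the summands (A.1).

For a finitely supported family $\underline e=(e_i)_{i\ge1}$ of natural numbers, put $|\underline e|=\sum e_i$ and $\|\underline e\|=\sum ie_i$.

**1.1.2. Definition.** *Let $\Delta$ be an effective divisor with $\deg\Delta+\|\underline e\|=n$. Consider the finite morphism*
$$\pi_{\Delta,\underline e}\colon\prod_iX^{\langle e_i\rangle}\to X^{\langle n\rangle},\qquad (E_i)\mapsto\Delta+\sum_i iE_i .$$
*Let $V_{\Delta,\underline e}\subset\pi_{\Delta,\underline e}^\star T^\star X^{\langle n\rangle}$ be the subbundle, of rank $n-|\underline e|$, of covectors whose restriction to $\sum_iE_i$ is zero. The $n$-cycle $\tau^\star_{\Delta,\underline e}$ is the direct image of $[V_{\Delta,\underline e}]$ in $T^\star X^{\langle n\rangle}$.*

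In [Orgogozo and Riou 2023, 1.1.2, 1.1.8] this cycle is defined first for $\Delta=0$, then pulled back by the codifferential of $D\mapsto\Delta+D$. The two definitions agree because flat pull-back commutes with finite direct image.

For effective divisors $A=\sum a_s\,s$ and $\Delta=\sum\delta_s\,s$, put $\binom A\Delta=\prod_s\binom{a_s}{\delta_s}$, which is zero unless $\Delta\le A$. Define the effective cycle
$$Z_n(r,A):=\sum_{\deg\Delta+\|\underline e\|=n}\binom A\Delta\prod_{i\ge1}\binom ri^{e_i}\,\tau^\star_{\Delta,\underline e}.$$

**1.1.3. Theorem** (Orgogozo–Riou; see also Sawin)**.** *Let $X$ be a curve, $j\colon U\to X$ a dense open immersion and $\mathscr F$ a sheaf on $X$. Assume that $j^\star\mathscr F$ is locally constant of rank $r$ and tame along $X-U$, and that $\mathscr F\to j_\star j^\star\mathscr F$ is injective. Put $\Delta_{\mathscr F}=\sum_s(r-\dim_\Lambda\mathscr F_s)\,s$. Then, for every $n\ge0$,*
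$$CC(\mathscr F^{\langle n\rangle})=(-1)^nZ_n(r,\Delta_{\mathscr F}),$$
*and $SS(\mathscr F^{\langle n\rangle})$ is the support of this cycle.*

The support of $CC$ is always contained in $SS$, so it suffices to prove
$$CC(\mathscr F^{\langle n\rangle})=(-1)^nZ_n(r,\Delta_{\mathscr F})\quad\text{and}\quad SS(\mathscr F^{\langle n\rangle})\subset|Z_n(r,\Delta_{\mathscr F})|.\tag{$*$}$$
The cases $n=0$ and $r=0$ are trivial, and we leave them aside.

### 1.2. Reduction to Kummer sheaves on the affine line.

**1.2.1. Lemma.** *Let $\mathscr F$ be a sheaf on a curve $X$, with a finite filtration whose graded pieces are $\mathscr L_1,\dots,\mathscr L_r$. Then $\mathscr F^{\langle n\rangle}$ has a finite filtration whose associated graded sheaf is*
$$(\operatorname{gr}\mathscr F)^{\langle n\rangle}\simeq\bigoplus_{n_1+\dots+n_r=n}\pi_{\underline n\,\star}\bigl(\mathscr L_1^{\langle n_1\rangle}\boxtimes\dots\boxtimes\mathscr L_r^{\langle n_r\rangle}\bigr),$$
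*where $\pi_{\underline n}\colon\prod_iX^{\langle n_i\rangle}\to X^{\langle n\rangle}$ is addition.*

*Proof.* The tensor product filtration on $q_\star\mathscr F^{\boxtimes n}$ is $\mathfrak S_n$-stable, with graded sheaf $q_\star(\operatorname{gr}\mathscr F)^{\boxtimes n}$. The stalk at $D$ is
$$\bigoplus_{x_1+\dots+x_n=D}\mathscr F_{x_1}\otimes\dots\otimes\mathscr F_{x_n}.$$
Choosing a splitting of the filtration of each $\mathscr F_x$ splits the filtration of this stalk equivariantly. Hence taking invariants commutes with taking the graded sheaf.

Now expand $(\bigoplus_i\mathscr L_i)^{\boxtimes n}$. The orbits of $\mathfrak S_n$ on the summands are indexed by the tuples $\underline n$, with stabilizers $\prod_i\mathfrak S_{n_i}$. Taking invariants gives the stated decomposition. ∎

**1.2.2. Lemma.** *Let $f\colon X'\to X$ be an étale morphism of curves, and $O\subset X'^{\langle n\rangle}$ the open set of divisors on whose support $f$ is injective. The induced morphism $\varphi\colon O\to X^{\langle n\rangle}$ is étale. For every sheaf $\mathscr F$ and effective divisor $A$ on $X$, we have, over $O$,*
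$$\varphi^\star\mathscr F^{\langle n\rangle}\simeq(f^\star\mathscr F)^{\langle n\rangle},\qquad\varphi^\star Z_n(r,A)=Z_n(r,f^\star A).$$

*Proof.* The set $O$ is open because the complement of the diagonal in $X'\times_XX'$ is closed in $X'^2$ and $q$ is finite. If $D'\in O(k)$ has image $D$, then $f$ identifies the completions of the two curves along $D'$ and $D$. It therefore identifies the cotangent spaces at $D'$ and $D$, compatibly with restriction to subdivisors. In particular $\varphi$ is étale.

Decompositions of $D$ into effective divisors correspond bijectively to those of $D'$. So the natural morphisms
$$q^{-1}(O)\to O\times_{X^{\langle n\rangle}}X^n,\qquad\coprod_{f_\star\Delta'=\Delta}\pi_{\Delta',\underline e}^{-1}(O)\to O\times_{X^{\langle n\rangle}}\prod_iX^{\langle e_i\rangle}$$
are bijective on $k$-points. Their sources and targets are étale over $X^n$, respectively $\prod_iX^{\langle e_i\rangle}$, so they are isomorphisms.

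The first isomorphism gives the assertion on sheaves, by base change for the finite morphism $q$. The second gives $\varphi^\star\tau^\star_{\Delta,\underline e}=\sum_{f_\star\Delta'=\Delta}\tau^\star_{\Delta',\underline e}$ over $O$. Only those $\Delta'$ on whose support $f$ is injective contribute, and for them $\binom{f^\star A}{\Delta'}=\binom A\Delta$. ∎

**1.2.3.** Let $N$ be invertible in $k$ and let $\chi\colon\mu_N(k)\to\Lambda^\times$ be a character. Denote by $\mathscr K_\chi$ the associated Kummer sheaf on $\mathbf G_m$, extended by zero to $\mathbf A^1$, even when $\chi$ is trivial. For a function $h$, put $\mathscr K_\chi(h)=h^\star\mathscr K_\chi$. Then $\mathscr K_\chi(hh')\simeq\mathscr K_\chi(h)\otimes\mathscr K_\chi(h')$.

Call a sheaf on $\mathbf A^1=\operatorname{Spec}k[T]$ *elementary* if it has the form
$$\mathscr L=\bigotimes_{s\in B}\mathscr K_{\chi_s}(s-T)$$
for a finite, possibly empty, set $B\subset k$.

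**1.2.4. Proposition.** *It suffices to prove $(*)$, for all $\Lambda$, when $X=\mathbf A^1$ and $\mathscr F$ is a direct sum of $r$ elementary sheaves.*

*Proof.* Assertion $(*)$ is étale local on $X^{\langle n\rangle}$ and is unaffected by a finite extension of $\Lambda$ (A.2.1). Fix $D\in X^{\langle n\rangle}(k)$, with support $\{x_1,\dots,x_l\}$, and put $r_b=\dim\mathscr F_{x_b}$. Choose distinct $s_1,\dots,s_l\in k$, and étale morphisms $g_b\colon X_b\to\mathbf A^1$, defined on neighbourhoods $X_b$ of $x_b$, with $g_b(x_b)=s_b$.

On the henselization at $x_b$, the sheaf $\mathscr F$ is given by its geometric generic stalk $F$, on which inertia acts through a cyclic group $\mu_N(k)$, and by the subspace $\mathscr F_{x_b}\subset F$, on which the action is trivial. After enlarging $\Lambda$, there is a stable complete flag $(F_i)$ in $F$ passing through $\mathscr F_{x_b}$. The pairs $(F_i,F_i\cap\mathscr F_{x_b})$ define a filtration of the sheaf. Its $i$-th graded piece is $\Lambda$ for $i\le r_b$, and has the form $\mathscr K_{\chi_{ib}}(s_b-g_b)$ for $i>r_b$. In both cases this piece is isomorphic to $g_b^\star\mathscr L_i$, where
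$$\mathscr L_i:=\bigotimes_{c\,:\;r_c<i}\mathscr K_{\chi_{ic}}(s_c-T),$$
because the factors with $c\ne b$ are constant on the henselization.

Replace each $X_b$ by an affine étale neighbourhood of $x_b$ to which the filtration and these isomorphisms extend, and put $X'=\coprod_bX_b$. We obtain étale morphisms $f\colon X'\to X$ and $g\colon X'\to\mathbf A^1$ with $\operatorname{gr}f^\star\mathscr F\simeq g^\star\bigoplus_i\mathscr L_i$. The marked points give a lift $D'$ of $D$ on whose support both $f$ and $g$ are injective.

The divisor $\Delta_{\mathscr F}$ depends only on the dimensions of stalks, so it commutes with étale pull-back and is unchanged by $\operatorname{gr}$. Thus $(*)$ for $\bigoplus_i\mathscr L_i$ implies $(*)$ for $\operatorname{gr}f^\star\mathscr F$ near $D'$ by 1.2.2, then for $f^\star\mathscr F$ near $D'$ by 1.2.1 and A.2.1, and finally for $\mathscr F$ near $D$ by 1.2.2. ∎

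### 1.3. Divisors of a generic polynomial.

**1.3.1.** From now on $X=\mathbf A^1$. Then $X^{\langle d\rangle}$ is the affine space $M_d$ of monic polynomials of degree $d$, and addition of divisors is multiplication. We write $P_\Delta$ for the polynomial of a divisor $\Delta$, and regard finite subsets of $k$ as reduced divisors.

The cotangent space at $P\in M_n$ is $(k[T]/(P))\,dT$. Each class modulo $P$ contains exactly one monic polynomial $Q$ of degree $n$, namely the sum of $P$ and the representative of degree $<n$. This gives an isomorphism of schemes
$$M_n\times M_n\xrightarrow{\ \sim\ }T^\star M_n,\qquad(P,Q)\mapsto(P,\;Q\,dT\bmod P).$$

For $|\underline e|\le n$, and for $\underline d=(d_1,\dots,d_r)$ with $0\le d_i\le n$, consider the schemes
$$\begin{aligned}
V_{\underline e}&=\Bigl\{((E_i),Q)\in\textstyle\prod_iM_{e_i}\times M_n\ :\ \prod_iE_i\text{ divides }Q\Bigr\},\\
W_{\underline d}&=\Bigl\{((R_i),Q)\in\textstyle\prod_iM_{d_i}\times M_n\ :\ \text{each }R_i\text{ divides }Q\Bigr\},
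\end{aligned}$$
defined by the vanishing of the remainders of Euclidean division.

*Through $Q$, both are finite and flat over $M_n$, and étale over the squarefree polynomials.* Indeed, a multiplication map $\prod_iM_{c_i}\to M_n$ has these properties. It is finite between smooth varieties of the same dimension, hence flat, and over a squarefree polynomial its codifferential is bijective by the Chinese remainder theorem. Now Euclidean division identifies $V_{\underline e}\to M_n$ with the multiplication map $\prod_iM_{e_i}\times M_{n-|\underline e|}\to M_n$, and $W_{\underline d}$ with the fibre product of the multiplication maps $M_{d_i}\times M_{n-d_i}\to M_n$.

By definition, $\tau^\star_{\Delta,\underline e}$ is the direct image of $[V_{\underline e}]$ under
$$((E_i),Q)\mapsto\bigl(P_\Delta\textstyle\prod_iE_i^{\,i},\;Q\bigr).$$
When $\deg\Delta+\sum_id_i=n$, we denote by $w_{\Delta,\underline d}$ the direct image of $[W_{\underline d}]$ under the finite morphism
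$$((R_i),Q)\mapsto\bigl(P_\Delta\textstyle\prod_iR_i,\;Q\bigr).$$

**1.3.2.** We now order the roots of $Q$. The morphism
$$\theta\colon M_n\times\mathbf A^n\to M_n\times M_n,\qquad(P,t)\mapsto\Bigl(P,\ \prod_{j=1}^n(T-t_j)\Bigr)$$
is finite and flat. Since $\theta_\star\theta^\star=n!$ and groups of cycles are torsion-free, $\theta^\star$ is injective on cycles.

Take indeterminates $u_1,\dots,u_n$ and $v_s$ for $s\in k$, and write $v^\Delta=\prod_sv_s^{\delta_s}$. To a monomial $v^\Delta u^\lambda$ of total degree $n$, attach the $n$-cycle on $M_n\times\mathbf A^n$
$$\Gamma(v^\Delta u^\lambda):=\Bigl[\text{graph of }\ t\mapsto P_\Delta\prod_j(T-t_j)^{\lambda_j}\Bigr].$$
Let $\Gamma$ be zero on monomials of other degrees, and extend it additively to $\mathbf Z[u,v]$.

Let $\sigma_d$ be the $d$-th elementary symmetric polynomial in the $u_j$. Let $m_{\underline e}$ be the sum of the monomials $u^\lambda$ in which, for each $i\ge1$, exactly $e_i$ exponents equal $i$.

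**1.3.3. Proposition.** *We have*
$$\theta^\star\tau^\star_{\Delta,\underline e}=\Gamma(v^\Delta m_{\underline e}),\qquad\theta^\star w_{\Delta,\underline d}=\Gamma(v^\Delta\sigma_{d_1}\cdots\sigma_{d_r}).$$

*Proof.* Flat pull-back commutes with finite direct image ([Fulton 1998, 1.7]), so we may first make the base change $Q=\prod_j(T-t_j)$ in $V_{\underline e}$ and $W_{\underline d}$. The resulting schemes are flat over $\mathbf A^n$, so all their components dominate it. Their fundamental cycles can therefore be computed over the open set where the $t_j$ are distinct.

There the schemes are étale, and the monic divisors of $Q$ are the products $\prod_{j\in J}(T-t_j)$ for $J\subset\{1,\dots,n\}$. Each fundamental cycle is thus a sum of sections over $\mathbf A^n$, each with multiplicity one, indexed by families $(J_i)$ of subsets of $\{1,\dots,n\}$.

- For $V_{\underline e}$, the $J_i$ are pairwise disjoint, with $\#J_i=e_i$. The section maps isomorphically onto the graph attached to $v^\Delta\prod_i\prod_{j\in J_i}u_j^{\,i}$.
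- For $W_{\underline d}$, the only condition is $\#J_i=d_i$. The section maps isomorphically onto the graph attached to $v^\Delta\prod_i\prod_{j\in J_i}u_j$.

Summing over the families $(J_i)$ gives the two formulas. ∎

### 1.4. Sums of elementary sheaves.

**1.4.1. Lemma.** *If $\mathscr L=\bigotimes_{s\in B}\mathscr K_{\chi_s}(s-T)$, then $\mathscr L^{\langle d\rangle}\simeq\bigotimes_{s\in B}\mathscr K_{\chi_s}(P(s))$, where $P(s)$ denotes the function $P\mapsto P(s)$ on $M_d$.*

*Proof.* Call the right-hand side $\mathscr N$. The function $P(s)$ pulls back to $\prod_a(s-x_a)$ on $X^d$, so $q^\star\mathscr N\simeq\mathscr L^{\boxtimes d}$. Both sheaves are locally constant of rank one on the connected scheme $(X-B)^d$ and vanish elsewhere. So the equivariance of this isomorphism can be checked at one point $(x,\dots,x)$ with $x\notin B$, and there $\mathfrak S_d$ acts trivially on both stalks. Finally $\mathscr N\to(q_\star q^\star\mathscr N)^{\mathfrak S_d}$ is bijective on stalks, since $\mathfrak S_d$ is transitive on the geometric fibres of $q$. ∎

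**1.4.2.** *Proof of Theorem 1.1.3.* By 1.2.4 we may take $\mathscr F=\mathscr L_1\oplus\dots\oplus\mathscr L_r$, with $\mathscr L_i$ elementary and vanishing exactly on $B_i$. Then $\Delta_{\mathscr F}=\sum_sa_s\,s$ with $a_s=\#\{i:s\in B_i\}$.

Consider one summand $\pi_\star\mathscr G$ of $\mathscr F^{\langle n\rangle}$ in 1.2.1, where $\pi\colon Y=\prod_iM_{n_i}\to M_n$ is multiplication and $\mathscr G=\boxtimes_i\mathscr L_i^{\langle n_i\rangle}$. By 1.4.1, $\mathscr G$ is the extension by zero of a product of Kummer sheaves on the complement of the hyperplanes $P_i(s)=0$, for $s\in B_i$. (These are empty when $n_i=0$.)

The intersections of these hyperplanes are indexed by the families of subsets $C_i\subset B_i$:
$$Y_{\underline C}=\{(P_{C_i}R_i)_i\ :\ R_i\in M_{d_i}\},\qquad d_i=n_i-\#C_i .$$
Such an intersection is empty if some $d_i<0$, and otherwise is an affine subspace of codimension $\sum_i\#C_i$. So the hyperplanes form a divisor with simple normal crossings, along which $\mathscr G$ is tame. By A.2.2,
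$$CC(\mathscr G)=(-1)^n\sum_{\underline C}[T^\star_{Y_{\underline C}}Y],\qquad SS(\mathscr G)=\bigcup_{\underline C}T^\star_{Y_{\underline C}}Y .$$

By A.1, the conormal bundle $T^\star_{Y_{\underline C}}Y$ is the kernel of the reduction map $\bigoplus_ik[T]/(P_i)\to\bigoplus_ik[T]/(R_i)$, and the codifferential of $\pi$ is $Q\mapsto(Q\bmod P_i)_i$. The scheme-theoretic inverse image of this conormal bundle is therefore defined by $P_i=P_{C_i}R_i$ and $R_i\mid Q$. It is $W_{\underline d}$, which has pure dimension $n$. By A.2.3,
$$CC(\pi_\star\mathscr G)=(-1)^n\sum_{\underline C}w_{C_1+\dots+C_r,\,\underline d},$$
and $SS(\pi_\star\mathscr G)$ lies in the union of the supports of these effective cycles.

Summing over $\underline n$, we obtain $CC(\mathscr F^{\langle n\rangle})=(-1)^nZ$ and $SS(\mathscr F^{\langle n\rangle})\subset|Z|$, where
$$Z=\sum_{\substack{C_i\subset B_i,\ d_i\ge0\\ \sum_i(\#C_i+d_i)=n}}w_{C_1+\dots+C_r,\,\underline d}.$$
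Proposition 1.3.3 and the binomial theorem now give
$$\begin{aligned}
\theta^\star Z&=\Gamma\Bigl(\prod_{i=1}^r\Bigl[\prod_{s\in B_i}(1+v_s)\prod_{j=1}^n(1+u_j)\Bigr]\Bigr)
=\Gamma\Bigl(\prod_s(1+v_s)^{a_s}\prod_{j=1}^n(1+u_j)^r\Bigr)\\
&=\Gamma\Bigl(\sum_{\Delta,\underline e}\binom{\Delta_{\mathscr F}}{\Delta}\prod_{i\ge1}\binom ri^{e_i}v^\Delta m_{\underline e}\Bigr)
=\theta^\star Z_n(r,\Delta_{\mathscr F}).
\end{aligned}$$
Since $\theta^\star$ is injective, $Z=Z_n(r,\Delta_{\mathscr F})$. This proves $(*)$, and the theorem. ∎

**1.4.3. Remark.** Take all the $B_i$ empty. The argument shows that $(-1)^nCC(\pi_{\underline n\,\star}\Lambda)$ corresponds to $\sigma_{n_1}\cdots\sigma_{n_r}$. The coefficient of $u^\lambda$ in this product is the number of matrices with entries in $\{0,1\}$, row sums $n_i$ and column sums $\lambda_j$. On the affine line, Laumon's formula and its extension [Orgogozo and Riou 2023, 1.4.4] are thus the classical expansion of products of elementary symmetric polynomials in monomial ones.

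## Appendix A. Cotangent spaces and characteristic cycles: reminders

### A.1. Cotangent spaces.

For a curve $X$, the scheme $X^{\langle n\rangle}$ is smooth and represents the finite effective divisors of degree $n$. Its tangent space at $D$ is $H^0(X,\mathscr O(D)/\mathscr O)$ ([Polishchuk 2003, §16 and Prop. 19.2]). A deformation $h+\varepsilon\dot h$ of a local equation of $D$ corresponds to the polar part of $-\dot h/h$. Logarithmic derivatives are additive, so the differential of $(D_i)\mapsto D=\sum_iD_i$ is the sum of the inclusions $\mathscr O(D_i)/\mathscr O\subset\mathscr O(D)/\mathscr O$.

The residue pairing identifies the cotangent space with $H^0(D,\Omega^1_X|_D)$, and the transposes of these inclusions with the restrictions to the $D_i$. Applied to the universal divisors, these are identifications of vector bundles.

### A.2. Characteristic cycles.

Let $Y$ be a smooth $k$-scheme of finite type and pure dimension $n$, and $\mathscr G$ a sheaf on $Y$.

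**A.2.1.** The singular support $SS(\mathscr G)\subset T^\star Y$ is closed, conical and of pure dimension $n$ ([Beilinson 2016, Theorem 1.3]). Let $\Sigma$ be any subset with these three properties that contains it. Then $CC(\mathscr G)$ is the unique $n$-cycle supported on $\Sigma$ which satisfies the *Milnor formula*
$$-\operatorname{dim\,tot}\Phi_h(\mathscr G)_y=(CC(\mathscr G),dh)_y$$
for every morphism $h$ from an étale $Y$-scheme to a curve and every at most isolated $\Sigma$-characteristic point $y$ of $h$ ([Saito 2017, Theorems 5.9 and 5.18]).

Both $SS$ and $CC$ commute with étale pull-back and are unchanged by a finite extension of $\Lambda$. In a short exact sequence, $CC$ is additive, and the singular support of the middle term lies in the union of the other two, with equality if the sequence splits. These properties follow from the definitions; see also [Saito 2017, Lemmas 5.11 and 5.13].

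**A.2.2. Theorem** ([Saito 2017, Proposition 4.11 and Theorem 7.14])**.** *Let $H=\bigcup_aH_a\subset Y$ be a divisor with simple normal crossings, and put $Y_I=\bigcap_{a\in I}H_a$, with $Y_\varnothing=Y$. Let $\mathscr G$ be the extension by zero of a locally constant sheaf of rank one on $Y-H$, tame along $H$. Then*
$$SS(\mathscr G)=\bigcup_IT^\star_{Y_I}Y,\qquad CC(\mathscr G)=(-1)^n\sum_I[T^\star_{Y_I}Y].$$

The formula for $CC$ was also proved, by another method, by Enlin Yang.

**A.2.3. Lemma** ([Saito 2018, Lemma 2])**.** *Let $\pi\colon Y\to M$ be a finite morphism, with $M$ smooth of pure dimension $n$, and consider*
$$T^\star Y\xleftarrow{\ d\pi^\vee\ }Y\times_MT^\star M\xrightarrow{\ \rho\ }T^\star M .$$
*Let $\Sigma_\alpha$ be the irreducible components of $SS(\mathscr G)$, and write $CC(\mathscr G)=\sum_\alpha c_\alpha[\Sigma_\alpha]$. Assume that each $\Sigma_\alpha$ is smooth and that each scheme $W_\alpha=(d\pi^\vee)^{-1}(\Sigma_\alpha)$ has pure dimension $n$. Then*
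$$SS(\pi_\star\mathscr G)\subset\Sigma:=\bigcup_\alpha\rho(W_\alpha),\qquad CC(\pi_\star\mathscr G)=\sum_\alpha c_\alpha\,\rho_\star[W_\alpha].$$

*Proof.* The inclusion holds for any proper morphism, because proper direct image preserves local acyclicity ([Beilinson 2016, Lemma 2.2(ii)]). Since $\Sigma_\alpha$ is smooth and $W_\alpha$ has the expected dimension, $[W_\alpha]$ is the intersection-theoretic pull-back of $[\Sigma_\alpha]$ ([Fulton 1998, Proposition 7.1]).

We check the Milnor formula. After an étale base change on $M$, let $h$ be a morphism from $M$ to a curve, with an at most isolated $\Sigma$-characteristic point $z$. Each $y\in\pi^{-1}(z)$ is then an at most isolated $SS(\mathscr G)$-characteristic point of $h\pi$, and $\Phi_h(\pi_\star\mathscr G)_z=\bigoplus_y\Phi_{h\pi}(\mathscr G)_y$. The Milnor formula on $Y$ and the projection formula give
$$-\operatorname{dim\,tot}\Phi_h(\pi_\star\mathscr G)_z=\sum_y\bigl(CC(\mathscr G),d(h\pi)\bigr)_y=\Bigl(\sum_\alpha c_\alpha\,\rho_\star[W_\alpha],\ dh\Bigr)_z .$$
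We conclude by the uniqueness in A.2.1. ∎

## Bibliography

### Abbreviations

[SGA 4 XVII] P. Deligne, *Cohomologie à supports propres*, in *Théorie des topos et cohomologie étale des schémas*, vol. 3, Lecture Notes in Math. 305, Springer, 1973.

### Other references

[Beilinson 2016] A. Beilinson, *Constructible sheaves are holonomic*, Selecta Math. 22 (2016), 1797–1819.

[Fulton 1998] W. Fulton, *Intersection theory*, 2nd ed., Springer, 1998.

[Laumon 1987] G. Laumon, *Correspondance de Langlands géométrique pour les corps de fonctions*, Duke Math. J. 54 (1987), 309–359.

[Luan 2022] Y. Luan, *Irreducible components of Hilbert scheme of points on non-reduced curves*, arXiv:2210.01170.

[Orgogozo and Riou 2023] F. Orgogozo and J. Riou, *Cycle caractéristique sur une puissance symétrique d'une courbe et déterminant de la cohomologie étale*, arXiv:2312.07776; Tunisian J. Math. 8 (2026), no. 3, 413–451. Numbering follows the arXiv text.

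[Polishchuk 2003] A. Polishchuk, *Abelian varieties, theta functions and the Fourier transform*, Cambridge Tracts in Math. 153, Cambridge University Press, 2003.

[Saito 2017] T. Saito, *The characteristic cycle and the singular support of a constructible sheaf*, Invent. Math. 207 (2017), 597–695.

[Saito 2018] T. Saito, *On the proper push-forward of the characteristic cycle of a constructible sheaf*, Proc. Sympos. Pure Math. 97.2, Amer. Math. Soc., 2018; arXiv:1607.03156. Numbering follows the arXiv text.

[Sawin 2021] W. Sawin, *A geometric approach to the sup-norm problem for automorphic forms: the case of newforms on $GL_2(\mathbb F_q(T))$ with squarefree level*, Proc. London Math. Soc. 123 (2021), 1–56; arXiv:1907.08098.
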